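\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\splin}{\mathrm{SL}_2(\bR)}
\newcommand{\genlin}{\mathrm{GL}_2^+(\bR)}
\newcommand{\hF}{F^{1,0}}
\newcommand{\im}{\operatorname{Im}}

\title{Zero Lyapunov Exponents in Genus $3$\\ via the Residue Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Aulicino, Benirschke and Norton that a genus three $\splin$-orbit closure with a zero Lyapunov exponent is the orbit of the Eierlegende Wollmilchsau. The main observation is that the holomorphic differentials orthogonal to $\omega$, evaluated at the zeros of $\omega$, form a plane of singular $2\times 2$ matrices. Together with the mean value inequality on Teichm\"uller discs, this shows that one zero exponent forces two. An elementary argument with closed geodesics then determines the surface. The proof treats all orbit closures at once and uses no degenerations of Riemann surfaces.
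\end{abstract}

\tableofcontents

\section{Introduction}

The Kontsevich-Zorich exponents $1=\lambda_1>\lambda_2\geq\dots\geq\lambda_g\geq 0$ govern the deviation of ergodic averages on translation surfaces of genus $g$. They are all positive for strata \cite{ForniDev}, but they can vanish on smaller orbit closures. Forni \cite{ForniHand} found a genus three example with $\lambda_2=\lambda_3=0$, called the Eierlegende Wollmilchsau \cite{HS}. It consists of eight squares $(j,1),(j,2)$, with $j\in\bZ/4$. The right side of $(j,r)$ is glued to the left side of $(j+1,r)$, and
\begin{equation}\label{eq:EW}
\begin{aligned}
&\text{the top of $(j,1)$ is glued to the bottom of $(-j,2)$,}\\
&\text{the top of $(j,2)$ is glued to the bottom of $(2-j,1)$.}
\end{aligned}
\end{equation}
See Figure~\ref{fig:EW}. This paper gives a new proof of the following result.

\begin{theorem}[Aulicino-Benirschke-Norton \cite{ABN}]\label{thm:main}
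If the Kontsevich-Zorich spectrum of an $\splin$-orbit closure $\cM$ in genus three contains zero, then $\cM$ is the closed orbit of the Eierlegende Wollmilchsau.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0) grid (4,1);
\draw (5,0) grid (9,1);
\foreach \j/\lo/\hi in {0/A/a,1/B/b,2/C/c,3/D/d}{
  \node at (\j+.5,.5) {\small $(\j,1)$};
  \node[below] at (\j+.5,0) {$\lo$};
  \node[above] at (\j+.5,1) {$\hi$};}
\foreach \j/\lo/\hi in {0/a/C,1/d/B,2/c/A,3/b/D}{
  \node at (\j+5.5,.5) {\small $(\j,2)$};
  \node[below] at (\j+5.5,0) {$\lo$};
  \node[above] at (\j+5.5,1) {$\hi$};}
\end{tikzpicture}
\caption{The two horizontal cylinders of the Eierlegende Wollmilchsau}
\label{fig:EW}
\end{figure}

The case $\lambda_2=\lambda_3=0$ was settled by M\"oller \cite{Moller} and Aulicino \cite{AulDiscs,AulAIS}. Bainbridge, Habegger and M\"oller \cite[Prop.~4.5]{BHM} excluded Teichm\"uller curves outside the principal stratum, and Aulicino \cite{Aul} reduced the problem to finitely many Teichm\"uller curves inside it. The proof in \cite{ABN} goes through the six dual graphs that \cite{Aul} allows at a cusp. It combines searches in cylinder diagrams with expansions of the period matrix obtained from the jump problem \cite{HuNorton}. A further argument, based on rank and field of definition, handles orbits that are not closed.

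We use none of these classification results. We share only their starting point: by Filip's theorem \cite{Filip}, a zero exponent in genus three yields a cohomology class that stays holomorphic along a whole Teichm\"uller disc. From there the proof has two ingredients.

The first is the residue theorem. Let $W$ be the plane of holomorphic differentials orthogonal to $\omega$. If $\omega$ has four simple zeros and $\eta\in W$ takes the values $b_1,\dots,b_4$ there, then the residues of $\eta^2/\omega$ give $b_1^2+\dots+b_4^2=0$. This quadratic form is the determinant on $2\times2$ matrices, and a plane of singular matrices has a common image or a common kernel. So $W$, as a holomorphic bundle, has the form $A\oplus A$ for a line bundle $A$. One then expects that $W$ cannot be the sum of a flat line bundle and a positively curved one, and an explicit subharmonic function proves this. In the other strata, the same quadratic form shows that $W$ has no flat summand at all.

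The second ingredient applies when all of $W$ is flat. Then no closed geodesic can cross the core curve of a cylinder exactly once. This single restriction determines the heights of the cylinders, the lengths of the saddle connections, and the gluing.

Several of the tools have earlier sources. Jets at the zeros of $\omega$ were used by Yu and Zuo \cite{YZ} and in \cite{BHM} to filter the Hodge bundle of a Teichm\"uller curve, following Chen and M\"oller \cite{CM}. Our Case~1 is an analytic counterpart of their arguments. The residues of $\eta^2/\omega$ appear in work of Yang \cite{Yang} on rank and rel. Averaging subharmonic functions on Teichm\"uller discs is the method of \cite{ForniDev}. The vanishing of periods in Lemma~\ref{lem:core} is due to Aulicino \cite[Lem.~4.4]{Aul}. The search for a geodesic crossing each of two cylinders once comes from \cite[\S5]{AN} and \cite[\S8]{ABN}. In \cite{ABN} the two heights are first proved equal by the jump problem, whereas here their equality comes out of the search itself. To our knowledge, the use of the decomposition $A\oplus A$ is new.

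Section~\ref{sec:prelim} fixes notation and states the results that we quote. Sections~\ref{sec:jets} and~\ref{sec:subh} prove an estimate for jets and a Liouville-type lemma. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from three cases, which occupy Sections~\ref{sec:case1} through~\ref{sec:case3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flat Geometry}

Throughout, $(X,\omega)$ is a translation surface of genus three and $\omega=dx+i\,dy$. Every translation surface contains a cylinder \cite{Masur}. The principal stratum is denoted by $\cH(1^4)$.

When $(X,\omega)$ has unit area, let $\delta$ be the minimum of $1$ and the length of the shortest saddle connection. We write
\[
P\lesssim R\qquad\text{if}\qquad P\leq C\delta^{-N}R\quad\text{for absolute constants $C$ and $N$.}
\]

The Hermitian form $\langle\alpha,\beta\rangle=\frac i2\int_X\alpha\wedge\bar\beta$ on $H^1(X,\bC)$ depends only on the topology of $X$. The spaces $H^{1,0}$ and $H^{0,1}$ are orthogonal, and the form is positive on the first and negative on the second. For holomorphic $\eta$, put $\|\eta\|^2=\langle\eta,\eta\rangle$. Define the two-dimensional space
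\[
W=\{\eta\in H^{1,0}(X)\mid\langle\eta,\omega\rangle=0\}.
\]
If $\eta=f\omega$, then $\|\eta\|$ is the $L^2$ norm of $f$ for the flat area, and $\eta\in W$ exactly when $f$ has mean zero.

\subsection{Dynamics}

An orbit closure $\cM$ of unit area surfaces is the support of an ergodic $\splin$-invariant probability measure $\nu$ \cite{EM,EMM}, and the exponents of $\cM$ are those of $\nu$. We have $\nu\{\delta<\varepsilon\}=O(\varepsilon^2)$ by \cite{Veech,EMasur} (see also \cite{Dozier}). In particular,
\begin{equation}\label{eq:integrable}
\int_\cM\delta^{-1}\,d\nu<\infty.
\end{equation}

Let $(X,\omega)$ have unit area. For $\tau$ in the upper half-plane $\bH$, the form $\omega_\tau=dx+\tau\,dy$ defines a translation surface $(X_\tau,\omega_\tau)$ of area $\im\tau$. This holomorphic family is the \emph{Teichm\"uller disc} of $(X,\omega)$. Up to rotation, the $\splin$-orbit of $(X,\omega)$ consists of the surfaces $(X_\tau,\omega_\tau/\sqrt{\im\tau})$. Thus a rotation invariant function on $\cM$ restricts to a function of $\tau$ on each disc.

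We identify every $H^1(X_\tau,\bC)$ with $H^1(X,\bC)$. The space $W_\tau$ of $(X_\tau,\omega_\tau)$ is the intersection of $H^{1,0}(X_\tau)$ with the fixed subspace $\{dx,dy\}^\perp$, so it varies holomorphically with $\tau$.

\subsection{The Forni Subspace}

\begin{definition}
The \emph{holomorphic Forni subspace} of $(X,\omega)$ is
\[
\hF=\bigcap_{\tau\in\bH}H^{1,0}(X_\tau)\subset H^1(X,\bC).
\]
\end{definition}

This space is constant along $\genlin$-orbits and depends measurably on the surface. If $\Theta\in\hF$, then $\int_X\Theta\wedge\omega_\tau=0$ for all $\tau$, so $\Theta$ is orthogonal to $dx$ and $dy$. Hence $\hF\subset W_\tau$ for all $\tau$.

The next statement is \cite[Prop.~1.1]{Aul}. We recall how it follows from the general theory.

\begin{proposition}\label{prop:filip}
If $\cM$ has a zero exponent, then $\hF\neq0$ almost everywhere.
\end{proposition}

\begin{proof}
Let $E$ be an irreducible flat summand of the real Hodge bundle that has a zero exponent. By \cite[Thm.~1.1]{Filip}, the Zariski closure of its monodromy is compact, or has a factor locally isomorphic to $\mathrm{SU}(p,q)$ with $p>q\geq1$ or to $\mathrm{SO}^*(2n)$ with $n\geq3$ odd. Such a factor requires $E$ to have rank at least six. The rank is less than six, because the flat subbundle given by the tangent space of $\cM$ has no zero exponent \cite[Cor.~1.3]{Filip}. So the monodromy of $E$ is compact, and all exponents of $E$ vanish.

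Let $F$ be the maximal $\splin$-invariant real subbundle on which the cocycle preserves the Hodge inner product. By \cite[Thm.~2.4]{AEM}, the Hodge and symplectic complements of $F$ coincide, and every non-zero invariant subbundle of this complement has a non-zero exponent. The second property and the existence of $E$ give $F\neq0$. The first says that the Hodge star preserves $F$. On $F$ the star is determined by the Hodge inner product and the intersection form, so it is constant along orbits. The $(1,0)$-part of $F\otimes\bC$ therefore lies in $\hF$.
\end{proof}

\section{Jets at the Zeros}\label{sec:jets}

\subsection{The Residue Form}

A \emph{framing} of $(X,\omega)$ is a numbering $p_1,p_2,\dots$ of the zeros, with orders $m_1\geq m_2\geq\cdots$, together with a local coordinate $z$ at each $p_j$ in which $\omega=z^{m_j}dz$. The number of framings is finite and depends only on the stratum. Each framing extends holomorphically over the Teichm\"uller disc.

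Given a framing, expand a holomorphic differential at $p_j$ as
\[
\eta=\sum_{k\geq1}b_{j,k}(\eta)\,z^{k-1}dz,
\qquad\text{and set}\qquad
b(\eta)=\big(b_{j,k}(\eta)\big)_{k\leq m_j}\in\bC^4.
\]
The vector $b(\eta)$ records the polar parts of $\eta/\omega$. If $\eta_\tau\in W_\tau$ depends holomorphically on $\tau$, then so does $b(\eta_\tau)$. Replacing $\omega$ by $c\,\omega$ multiplies $z$ by $c^{1/(m_j+1)}$, and so multiplies $b_{j,k}$ by $c^{-w}$, where $w=k/(m_j+1)>0$. We call $w$ the \emph{weight} of $b_{j,k}$.

The residues of $\eta^2/\omega$ sum to zero. In these coordinates this reads
\begin{equation}\label{eq:Q}
Q(\eta):=\sum_j\ \sum_{k+l=m_j+1}b_{j,k}(\eta)\,b_{j,l}(\eta)=0.
\end{equation}

\subsection{Comparison with the Hodge Norm}

In this subsection $(X,\omega)$ has unit area. The flat balls of radius $\delta/2$ about the zeros are disjoint embedded cones, and they contain the coordinate discs $\{|z|<\delta\}$. We need a crude form of the Poincar\'e inequality; compare \cite[\S6]{ForniDev}.

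\begin{lemma}\label{lem:poincare}
For every smooth function $h$ on $X$ there is a constant $c$ such that $\|h-c\|_{L^2}\lesssim\|dh\|_{L^2}$.
\end{lemma}

\begin{proof}
Choose a maximal $\delta/8$-separated set among the points at distance at least $\delta/4$ from the zeros. It has $O(\delta^{-2})$ elements. The ball of radius $\delta/4$ about each of them is an embedded Euclidean disc, since a closed geodesic of length less than $\delta$ would lie in a cylinder bounded by saddle connections shorter than $\delta$. Add to these the balls of radius $\delta/2$ about the zeros. The concentric balls of half the radius still cover $X$.

Up to scale there are only finitely many shapes of ball. So on each ball $B$, the mean $h_B$ satisfies $\|h-h_B\|_{L^2(B)}\leq C\delta\|dh\|_{L^2}$. If the half-size balls of $B$ and $B'$ meet, then $B\cap B'$ has area at least $\pi(\delta/8)^2$, and so $|h_B-h_{B'}|\leq C'\|dh\|_{L^2}$. Since $X$ is connected, any two of the means differ by $O(\delta^{-2})\|dh\|_{L^2}$. Take $c$ to be one of them and sum over the balls.
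\end{proof}

Let $m=m_1$, and let $b^*(\eta)\in\bC^3$ be the vector $b(\eta)$ with the entry $b_{1,m}$ deleted.

\begin{proposition}\label{prop:jets}
Every $\eta\in W$ satisfies $\|\eta\|\lesssim|b^*(\eta)|\leq|b(\eta)|\lesssim\|\eta\|$.
\end{proposition}

\begin{proof}
We omit $\eta$ from the notation for its coefficients. Integration over the disc $\{|z|<\delta\}$ at $p_j$ gives $\pi\sum_k|b_{j,k}|^2\delta^{2k}/k\leq\|\eta\|^2$. Hence
\begin{equation}\label{eq:upper}
|b_{j,k}|\lesssim\|\eta\|\qquad\text{for all }k\leq16,
\end{equation}
which includes the last inequality of the proposition.

Next we show that
\begin{equation}\label{eq:lower}
\|\eta\|\lesssim|b|.
\end{equation}
Let $f=\eta/\omega$, with polar part $P_j=\sum_{k\leq m_j}b_{j,k}z^{k-1-m_j}$ at $p_j$. Fix a smooth function $\chi$ supported in the unit disc and equal to $1$ near $0$. Put $g=\sum_j\chi(z/\delta)P_j$, so that $h=f-g$ is smooth on $X$. We have $\|g\|_{L^2}\lesssim|b|$, because $P_j\omega$ has no pole. We also have $\|\bar\partial h\|_{L^2}\lesssim|b|$, because $\bar\partial h=-\sum_jP_j\,\bar\partial(\chi(z/\delta))$ is supported where $|z|$ is comparable to $\delta$. By Stokes' theorem, $\|\partial h\|_{L^2}=\|\bar\partial h\|_{L^2}$. Lemma~\ref{lem:poincare} now gives a constant $c$ with $\|f-c\|_{L^2}\lesssim|b|$. As $f$ has mean zero, $\|\eta\|=\|f\|_{L^2}\leq\|f-c\|_{L^2}$. This proves \eqref{eq:lower}.

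Finally, apply the residue theorem to $f^{m+1}\omega$. Its residue at $p_j$ is
\[
\sum b_{j,k_0}\cdots b_{j,k_m},\qquad\text{summed over }(k_0-1)+\dots+(k_m-1)=m\,m_j-1.
\]
All indices here are at most $16$, and every term has a factor with index at most $m_j$. For $j=1$, every term except $b_{1,m}^{m+1}$ has a factor with index less than $m$. Thus every term other than $b_{1,m}^{m+1}$ contains an entry of $b^*$, and \eqref{eq:upper} yields
\[
|b_{1,m}|^{m+1}\lesssim|b^*|\,\|\eta\|^m.
\]
If $|b_{1,m}|\leq|b^*|$, then \eqref{eq:lower} finishes the proof. Otherwise \eqref{eq:lower} gives $\|\eta\|\lesssim|b_{1,m}|$, and the last display gives $|b_{1,m}|\lesssim|b^*|$.
\end{proof}

\section{Subharmonic Functions on Teichm\"uller Discs}\label{sec:subh}

\begin{lemma}\label{lem:liouville}
Let $\varphi\colon\cM\to[0,\infty)$ be measurable and rotation invariant, with $\varphi\lesssim1$. Suppose that on every Teichm\"uller disc, $\varphi$ is continuous and $\log\varphi$ is subharmonic or identically $-\infty$. Then $\varphi$ is constant on the disc of almost every surface in $\cM$.
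\end{lemma}

\begin{proof}
By \eqref{eq:integrable}, the function $\psi=\varphi^\varepsilon$ lies in $L^2(\nu)$ for small $\varepsilon>0$. It is subharmonic on every disc. Let $a_t=\operatorname{diag}(e^t,e^{-t})$ and let $r_\theta$ be the rotation by $\theta$. For $q\in\cM$, the points $a_tr_\theta q$ trace a hyperbolic circle centered at $q$. So the average $A_t\psi(q)$ of $\psi(a_tr_\theta q)$ over $\theta$ is at least $\psi(q)$. Since $\nu$ is invariant and $\psi\geq0$,
\[
\int_\cM\int_0^{2\pi}\big(\psi(a_tr_\theta q)-\psi(q)\big)^2\,\frac{d\theta}{2\pi}\,d\nu(q)
=2\int_\cM\psi\,(\psi-A_t\psi)\,d\nu\leq0.
\]
By Fubini's theorem, for almost every $q$ we have $\psi(a_tr_\theta q)=\psi(q)$ for almost all $(t,\theta)$. Continuity extends this to the whole disc.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

A surface with $\hF\neq0$ falls into one of three cases, which are treated in the remaining sections.

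\begin{center}
\begin{tabular}{c|c|c|l}
Case & Stratum & $\dim\hF$ & Conclusion\\
\hline
1 & not $\cH(1^4)$ & $1$ or $2$ & measure zero (Prop.~\ref{prop:case1})\\
2 & $\cH(1^4)$ & $1$ & measure zero (Prop.~\ref{prop:case2})\\
3 & $\cH(1^4)$ & $2$ & Wollmilchsau (Prop.~\ref{prop:case3})
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:filip}, almost every surface in $\cM$ has $\hF\neq0$. By Propositions~\ref{prop:case1} and~\ref{prop:case2}, almost every surface is in Case~3. Proposition~\ref{prop:case3} places all such surfaces in the $\splin$-orbit of the unit area Eierlegende Wollmilchsau. This orbit is closed because the surface is square-tiled. Since $\cM$ is the support of $\nu$, it equals this orbit.
\end{proof}

\section{Case 1}\label{sec:case1}

\begin{proposition}\label{prop:case1}
If $\cM$ is not contained in $\cH(1^4)$, then $\hF=0$ almost everywhere.
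\end{proposition}

\begin{proof}
Here $m=m_1\geq2$. Given a framing, put $\alpha=b_{1,1}$ and $\beta=b_{1,m}$, and define $u,v$ as follows.
\[
\begin{array}{c|c|c}
\text{Stratum}&u,\ v&\text{Weights}\\
\hline
\cH(4)&b_{1,2},\ b_{1,3}&2/5,\ 3/5\\
\cH(2,2)&b_{2,1},\ b_{2,2}&1/3,\ 2/3\\
\cH(3,1)&(b_{1,2}\pm ib_{2,1})/\sqrt2&1/2,\ 1/2\\
\cH(2,1,1)&(b_{2,1}\pm ib_{3,1})/\sqrt2&1/2,\ 1/2
\end{array}
\]
In every row, $Q=2(\alpha\beta+uv)$ and $|b^*|^2=|\alpha|^2+|u|^2+|v|^2$.

We first construct a basis of $W$ with controlled norm. By Proposition~\ref{prop:jets}, the map $(u,v)$ is injective on the non-zero space $W\cap\ker\alpha$. By \eqref{eq:Q} its image lies in $\{uv=0\}$, so the image is one of the two axes. By continuity it is the same axis over the whole Teichm\"uller disc. Exchanging the names $u$ and $v$ if necessary, we may assume that it is $\{v=0\}$.

Then $(\alpha,u)$ are coordinates on $W$. Let $\eta_1,\eta_2$ be the dual basis. On $W$ we have $v=c\alpha$ for some number $c$, and \eqref{eq:Q} then gives $\beta=-cu$. The values of $(\alpha,u,v,\beta)$ are therefore
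\[
(1,0,c,0)\ \text{ on }\eta_1,\qquad(0,1,0,-c)\ \text{ on }\eta_2.
\]
Proposition~\ref{prop:jets} gives in turn $\|\eta_2\|\lesssim1$, then $|c|\lesssim1$, then $\|\eta_1\|\lesssim1$.

Let $\{\Theta_l\}$ be an orthonormal basis of $\hF$, and define
\[
\varphi=\sum_{\text{framings}}\ \sum_l\Big(|\langle\eta_1,\Theta_l\rangle|^2+|\langle\eta_2,\Theta_l\rangle|^2\Big).
\]
This does not depend on the basis $\{\Theta_l\}$, and $\varphi\lesssim1$. It is rotation invariant, because rotating $\omega$ multiplies $\eta_1$ and $\eta_2$ by numbers of modulus one.

On a Teichm\"uller disc the classes $\Theta_l$ can be kept fixed, and the basis $\eta_1,\eta_2$ of $(X_\tau,\omega_\tau)$ is holomorphic in $\tau$. Rescaling to unit area multiplies $\eta_1$ and $\eta_2$ by $(\im\tau)^{-w/2}$, where $w$ is the weight of $\alpha$ and of $u$, respectively. So $\varphi$ is a finite sum of terms
\[
G(\tau)=(\im\tau)^{-w}|h(\tau)|^2,\qquad h\text{ holomorphic},\quad w>0.
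\]
Where $G\neq0$ we have $\Delta\log G=w(\im\tau)^{-2}$. Hence $\log\varphi$ is subharmonic or identically $-\infty$, and each term satisfies $\Delta G\geq w(\im\tau)^{-2}G$.

By Lemma~\ref{lem:liouville}, $\varphi$ is constant on almost every disc. On such a disc $\Delta\varphi=0$, so every term $G$ vanishes. Thus $\hF\subset W$ is orthogonal to a basis of $W$, and $\hF=0$.
\end{proof}

\section{Case 2}\label{sec:case2}

\begin{proposition}\label{prop:case2}
If $\cM\subset\cH(1^4)$, then the set of surfaces in $\cM$ with $\dim\hF=1$ has measure zero.
\end{proposition}

\begin{proof}
On this invariant set, let $\Theta$ be a unit vector in $\hF$, let $\eta\in W$ be a non-zero vector orthogonal to $\Theta$, and define
\[
\varphi=\frac{|b(\eta)|^4}{|b(\Theta)\wedge b(\eta)|^2\,\|\eta\|^2}.
\]
Set $\varphi=0$ elsewhere. The value does not depend on the choice of $\Theta$, $\eta$ or the framing. All four entries of $b$ have weight $1/2$, so it is also unchanged when $\omega$ is rotated or rescaled. If $\sigma_1\geq\sigma_2$ are the singular values of $b\colon W\to\bC^4$, then $\varphi\leq\sigma_1^2/\sigma_2^2$. Hence $\varphi\lesssim1$ by Proposition~\ref{prop:jets}.

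We compute $\varphi$ on the disc of a surface with $\dim\hF=1$. Keep $\Theta$ fixed, and let $\eta_0$ be a unit vector in $W\cap\Theta^\perp$ at $\tau=i$. The orthogonal complement of $dx,dy,\Theta,\bar\Theta$ in $H^1(X,\bC)$ is spanned by $\eta_0$ and $\bar\eta_0$. It contains the line $W_\tau\cap\Theta^\perp$, which is positive and varies holomorphically. This line is therefore spanned by
\[
\eta_\tau=\eta_0+\kappa(\tau)\,\bar\eta_0,\qquad\|\eta_\tau\|^2=1-|\kappa(\tau)|^2>0,
\]
where $\kappa$ is holomorphic and $\kappa(i)=0$.

Write $b=(b_1,b_2,b_3,b_4)$, and identify $\bC^4$ isometrically with the space of $2\times2$ matrices by
\[
b\longmapsto\frac1{\sqrt2}\begin{pmatrix}b_1+ib_2&b_3+ib_4\\-b_3+ib_4&b_1-ib_2\end{pmatrix}.
\]
The determinant is $Q/2$, so $b(W_\tau)$ is a plane of singular matrices by \eqref{eq:Q}. For column vectors $a,a',s,t\in\bC^2$ we have
\[
\det(as^{T}+a't^{T})=\det(a,a')\det(s,t).
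\]
Hence the independent rank one matrices $b(\Theta)$ and $b(\eta_\tau)$ have the same image or the same kernel, but not both. Both conditions are closed, so the same one holds for all $\tau$. After transposing, we may assume that they have the same image. Locally in $\tau$, take $a$ to be a non-vanishing column of $b(\Theta)$. Then
\[
b(\Theta)=as^{T},\qquad b(\eta_\tau)=at^{T},
\]
where $a,s,t$ are holomorphic in $\tau$ and $\det(s,t)$ does not vanish. It follows that $|b(\eta_\tau)|=|a||t|$ and $|b(\Theta)\wedge b(\eta_\tau)|=|a|^2|\det(s,t)|$. The factor $a$ cancels from $\varphi$, and
\[
\log\varphi=4\log|t|-2\log|\det(s,t)|-\log(1-|\kappa|^2).
\]
The first term is subharmonic and the second is harmonic, so
\[
\Delta\log\varphi\geq\frac{4|\kappa'|^2}{(1-|\kappa|^2)^2}\geq0.
\]

By Lemma~\ref{lem:liouville}, $\varphi$ is constant on almost every disc. But if $\varphi$ is constant on the disc above, then $\kappa\equiv0$, so $\eta_0\in\hF$. This contradicts $\dim\hF=1$.
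\end{proof}

\section{Case 3}\label{sec:case3}

In this section $(X,\omega)\in\cH(1^4)$ has unit area and $\dim\hF=2$. These hypotheses are preserved by $\splin$.

\subsection{Core Curves}

\begin{lemma}\label{lem:core}
Let $\gamma$ be the core curve of a horizontal cylinder of circumference $\ell$, oriented to the right. Then $\int_\zeta dy=(\gamma\cdot\zeta)/\ell$ for every $\zeta\in H_1(X,\bZ)$.
\end{lemma}

\begin{proof}
Let $h$ be the height of the cylinder and let $\Theta\in\hF$. On $X_{iT}$ the cylinder has height $Th$. The Cauchy-Schwarz inequality along its closed leaves gives
\[
\frac{Th}{\ell}\,\Big|\int_\gamma\Theta\Big|^2\leq\langle\Theta,\Theta\rangle.
\]
Letting $T\to\infty$ shows that $\int_\gamma\Theta=0$. So the Poincar\'e dual of $\gamma$ is orthogonal to the four-dimensional space $\hF\oplus\overline{\hF}$, and it is therefore a combination of $dx$ and $dy$. Since $\int_\gamma dy=0$, $\int_\gamma dx=\ell$ and the area is one, it equals $\ell\,dy$.
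\end{proof}

Choose a cylinder on $X$, and apply an element of $\splin$ to make it horizontal with circumference $1$. Let $\gamma$ be its core curve. By Lemma~\ref{lem:core}, the periods of $dy$ are integers.

\begin{lemma}\label{lem:once}
No closed regular geodesic crosses $\gamma$ exactly once.
\end{lemma}

\begin{proof}
Suppose that one does, and shear the surface to make it vertical. By Lemma~\ref{lem:core} it has length $1$. It is the core curve of a cylinder, so the same lemma, applied to the rotated surface, shows that the periods of $dx$ are integers. Integrating $\omega$ then gives a holomorphic map $X\to\bC/(\bZ+i\bZ)$. Its degree is the area of $X$, which is one. This is impossible in genus three.
\end{proof}

\begin{lemma}\label{lem:two}
The surface is a union of two horizontal cylinders $C_1,C_2$ of circumference $1$. The top of each is glued to the bottom of the other along four saddle connections.
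\end{lemma}

\begin{proof}
The function $y\colon X\to\bR/\bZ$ is well defined and onto. Its regular level sets are unions of closed horizontal leaves, so $X$ decomposes into horizontal cylinders $C_1,\dots,C_k$. By Lemma~\ref{lem:core}, their core curves are positive multiples of $\gamma$ in homology. A non-zero class of a simple closed curve is primitive, so all the core curves are homologous to $\gamma$. Hence all circumferences are $1$, and the heights sum to $1$.

The arcs $y(\overline{C_j})$ cover $\bR/\bZ$ and have total length $1$, so their interiors are disjoint. We can therefore number the cylinders cyclically so that the top of $C_j$ is glued to the bottom of $C_{j+1}$. Let $\Gamma_j$ be the graph along which they meet. If it contains $n_j$ zeros, then it has $2n_j$ edges. The part of $X$ between the core curves of $C_j$ and $C_{j+1}$ retracts onto $\Gamma_j$ and has two boundary circles, so its Euler characteristic $-n_j$ is even. The positive integers $n_j$ sum to $4$. Hence either $k=1$, or $k=2$ and $n_1=n_2=2$.

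If $k=1$, join the midpoint of a saddle connection on the bottom of $C_1$ to its copy on the top. This gives a closed geodesic that contradicts Lemma~\ref{lem:once}.
\end{proof}

\subsection{Identification of the Wollmilchsau}

\begin{proposition}\label{prop:case3}
A surface in $\cH(1^4)$ with $\dim\hF=2$ lies in the $\genlin$-orbit of the Eierlegende Wollmilchsau.
\end{proposition}

\begin{proof}
Normalize the surface as above. Let $h_1$ and $h_2=1-h_1$ be the heights of $C_1$ and $C_2$, and choose a horizontal coordinate in $\bR/\bZ$ on each cylinder. Let $e$ be a saddle connection on the top of $C_1$, and let $e'$ be one on the top of $C_2$. Write $e_j$ and $e_j'$ for the coordinates of their midpoints in $C_j$, and choose real numbers
\[
d_1\equiv e_1-e_1',\qquad d_2\equiv e_2'-e_2\pmod 1.
\]

For $n\in\bZ$, put $\theta=d_1+d_2+n$, and let $r$ be any real number with $r\equiv h_1\theta-d_1\pmod1$. Suppose that $|r|<(|e|+|e'|)/2$. Then there is a number $\xi$ with $|\xi|<|e'|/2$ and $|\xi+r|<|e|/2$. Follow the geodesic in direction $(\theta,1)$ from the point $e_1'+\xi$ of $e'$ on the bottom of $C_1$. It reaches the top of $C_1$ at
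\[
e_1'+\xi+h_1\theta\equiv e_1+\xi+r,
\]
which is an interior point of $e$. It enters $C_2$ at $e_2+\xi+r$ and reaches the top of $C_2$ at
\[
e_2+\xi+r+h_2\theta\equiv e_2+\xi+\theta-d_1\equiv e_2'+\xi.
\]
This is its starting point, contrary to Lemma~\ref{lem:once}. We conclude that
\begin{equation}\label{eq:avoid}
\begin{gathered}
\text{the coset $h_1(d_1+d_2)-d_1+h_1\bZ$ in $\bR/\bZ$ avoids}\\
\text{the open arc of length $|e|+|e'|$ centered at $0$.}
\end{gathered}
\end{equation}

First take $e$ and $e'$ as long as possible, so that both have length at least $1/4$. A coset in $\bR/\bZ$ with three or more elements meets every open arc of length greater than $1/3$. Since $0<h_1<1$, it follows that $h_1=1/2$. A coset with two elements meets every open arc of length greater than $1/2$, so $|e|=|e'|=1/4$. Hence all eight horizontal saddle connections have length $1/4$.

Now let $e$ and $e'$ be arbitrary. By \eqref{eq:avoid}, the coset $(d_2-d_1)/2+\frac12\bZ$ must be $\{\pm1/4\}$. Thus $d_2-d_1\equiv1/2$, that is,
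\begin{equation}\label{eq:gluing}
e_1'+e_2'\equiv e_1+e_2+\tfrac12\pmod1\qquad\text{for all $e$ and $e'$.}
\end{equation}
In particular, $e_1+e_2$ does not depend on $e$.

The argument applies equally to any horizontal shear of the surface. So we may shear, and choose the origin in $C_1$, so that the midpoints on both boundaries of $C_1$ lie in $\frac14\bZ$. Choose the origin in $C_2$ so that $e_1+e_2\equiv0$. Then \eqref{eq:gluing} gives $e_1'+e_2'\equiv1/2$. For $j\in\bZ/4$, let $(j,1)$ and $(j,2)$ be the rectangles of width $1/4$ and height $1/2$ centered over the coordinate $j/4$ in $C_1$ and $C_2$. The relations $e_2\equiv-e_1$ and $e_1'\equiv\frac12-e_2'$ are exactly the gluing rules \eqref{eq:EW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aul} D.~Aulicino, \emph{Affine manifolds and zero Lyapunov exponents in genus 3}, Geom. Funct. Anal. 25 (2015), 1333--1370.

\bibitem{AulDiscs} D.~Aulicino, \emph{Teichm\"uller discs with completely degenerate Kontsevich-Zorich spectrum}, Comment. Math. Helv. 90 (2015), 573--643.

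\bibitem{AulAIS} D.~Aulicino, \emph{Affine invariant submanifolds with completely degenerate Kontsevich-Zorich spectrum}, Ergodic Theory Dynam. Systems 38 (2018), 10--33.

\bibitem{ABN} D.~Aulicino, F.~Benirschke and C.~Norton, \emph{A zero Lyapunov exponent in genus 3 implies the Eierlegende Wollmilchsau}, Ann. H. Lebesgue 7 (2024), 207--237.

\bibitem{AN} D.~Aulicino and C.~Norton, \emph{Shimura-Teichm\"uller curves in genus 5}, J. Mod. Dyn. 16 (2020), 255--288.

\bibitem{AEM} A.~Avila, A.~Eskin and M.~M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\bR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. 732 (2017), 1--20. Numbering as in arXiv:1209.2854.

\bibitem{BHM} M.~Bainbridge, P.~Habegger and M.~M\"oller, \emph{Teichm\"uller curves in genus three and just likely intersections in $\mathbf G_m^n\times\mathbf G_a^n$}, Publ. Math. IH\'ES 124 (2016), 1--98.

\bibitem{CM} D.~Chen and M.~M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012), 2427--2479.

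\bibitem{Dozier} B.~Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, Geom. Funct. Anal. 33 (2023).

\bibitem{EMasur} A.~Eskin and H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001), 443--478.

\bibitem{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018), 95--324.

\bibitem{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Ann. of Math. 182 (2015), 673--721.

\bibitem{Filip} S.~Filip, \emph{Zero Lyapunov exponents and monodromy of the Kontsevich-Zorich cocycle}, Duke Math. J. 166 (2017), 657--706. Numbering as in arXiv:1410.2129.

\bibitem{ForniDev} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002), 1--103.

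\bibitem{ForniHand} G.~Forni, \emph{On the Lyapunov exponents of the Kontsevich-Zorich cocycle}, Handbook of Dynamical Systems 1B, Elsevier, 2006, 549--580.

\bibitem{HS} F.~Herrlich and G.~Schmith\"usen, \emph{An extraordinary origami curve}, Math. Nachr. 281 (2008), 219--237.

\bibitem{HuNorton} X.~Hu and C.~Norton, \emph{General variational formulas for Abelian differentials}, Int. Math. Res. Not. (2020).

\bibitem{Masur} H.~Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986), 307--314.

\bibitem{Moller} M.~M\"oller, \emph{Shimura and Teichm\"uller curves}, J. Mod. Dyn. 5 (2011), 1--32.

\bibitem{Veech} W.~Veech, \emph{Siegel measures}, Ann. of Math. 148 (1998), 895--944.

\bibitem{Yang} R.~Yang, \emph{Rank and rel in strata of Abelian differentials}, arXiv:2611.25118.

\bibitem{YZ} F.~Yu and K.~Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. 7 (2013), 209--237.

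\end{thebibliography}

\end{document}
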